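\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}

\title{The clever burglar from a single Brownian path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dumaz proved that the position of the true self-repelling motion at time one, given its local time profile, is uniform on an interval determined by that profile. We give a short proof that needs neither a discrete approximation nor excursion theory. After integration over time, all the profiles can be cut out of vertical translates of one Brownian path. Moving the position within an excursion of the translated path then leaves the profile unchanged.
\end{abstract}

\section{Introduction}

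The true self-repelling motion (TSRM) of T\'oth and Werner \cite{TW} is a continuous process $(X_t, t\ge 0)$ on the line, started at $0$, which is pushed away from the places where it has spent the most time. It has a local time \cite[Theorem 4.2]{TW}: almost surely, there is a jointly continuous function $\Lambda_t(x)\ge 0$, non-decreasing in $t$, such that
\begin{equation}\label{occ}
\int_0^t 1_{X_s\in A}\,ds=\int_A \Lambda_t(x)\,dx
\end{equation}
for all $t\ge 0$ and all Borel sets $A$. The \emph{profile} $\Lambda_t$ has area $t$. It belongs to the set $C$ of non-negative continuous functions on $\R$ with compact support, which we equip with the $\sigma$-field generated by the evaluations.

Think of $X$ as a burglar and of $\Lambda_1$ as the evidence left at time one. To describe where the burglar may be, call $z$ a \emph{cut-point} of $f\in C$ if $f(z)=0$ and $f$ is positive somewhere on each side of $z$, and set
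$$
I(f):=\{y\,:\, f(y)>0 \text{ and every cut-point of $f$ lies strictly between $0$ and $y$}\}.
$$
No zero of $f$ can separate two points of $I(f)$, so this set is either empty or a connected component of $\{f>0\}$. Up to its endpoints, $I(\Lambda_1)$ is the part of the support that lies beyond all the cut-points as seen from the origin, and it is the whole support if there are none. We shall prove the following result of Dumaz \cite{Dumaz}:

\begin{theorem}\label{main}
Almost surely, $I(\Lambda_1)$ is non-empty. Given $\Lambda_1$, the position $X_1$ is uniformly distributed on $I(\Lambda_1)$.
\end{theorem}

Conditioning a path on its local time goes back to Warren and Yor \cite{WY}, who introduced the burglar, and to Aldous \cite{Aldous}, both in the Brownian case. We know of two earlier proofs of Theorem \ref{main}. Dumaz counts paths in a lattice model, shows that the discrete position is nearly uniform in total variation, and passes to the scaling limit jointly for the position, the profile and the interval. The recent proof of Yu \cite{Yu} is the closest to ours, as it stays in the continuum and starts from the same properties of the TSRM. It splits the profile into the excursion containing the position and a remainder, describes the former by Bismut's decomposition of It\^o's measure and the latter by a flow property, and matches the expressions obtained for positive and negative positions. Time one is reached by a limit, based on a separate study of $I(\Lambda_t)$ for $t$ near $1$.

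Here we do not decompose the profile, and we take no limit. Section \ref{sec:det} contains a deterministic version of the theorem, for profiles cut out of a fixed continuous function. Section \ref{sec:tsrm} transfers it to the TSRM by a translation in a Lebesgue integral. This translation expresses the classical fact that Brownian motion started from Lebesgue measure is stationary, which also underlies Bismut's decomposition (see Pitman \cite{Pitman}). Reflected Brownian motion integrated over its initial height already appears in T\'oth's formula for the law of the position \cite{Toth}. About the TSRM, we use only the local time, the scaling property and the law of one Ray--Knight curve, all from \cite{TW}.

As in \cite{Dumaz}, we first average over time. For measurable $F:\R\times C\to[0,\infty]$, let
$$
\bar F(f):=\frac{1}{|I(f)|}\int_{I(f)}F(y,f)\,dy,
$$
with $\bar F(f):=0$ if $I(f)$ is empty.

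\begin{theorem}\label{avg}
For every such $F$,
\begin{equation}\label{eq:avg}
\int_0^\infty \E\,F(X_t,\Lambda_t)\,dt=\int_0^\infty \E\,\bar F(\Lambda_t)\,dt .
\end{equation}
\end{theorem}

Theorem \ref{main} follows by the scaling argument of \cite{Dumaz}, which we spell out. For $f\in C$ with area $m>0$, put
$$
\hat f:=m^{-1/3}f(m^{2/3}\,\cdot),\qquad G(x,f):=e^{-m}F(m^{-2/3}x,\hat f),
$$
and let $G(x,0):=0$. Since $I(\hat f)=m^{-2/3}I(f)$, we have $\bar G(f)=e^{-m}\bar F(\hat f)$. For each $t>0$, the process $(t^{-2/3}X_{ts}, s\ge0)$ is again a TSRM \cite{TW}, so by \eqref{occ} the pair $(t^{-2/3}X_t,\hat\Lambda_t)$ has the law of $(X_1,\Lambda_1)$. As $\int_0^\infty e^{-t}dt=1$, identity \eqref{eq:avg} for $G$ reads
$$
\E\,F(X_1,\Lambda_1)=\E\,\bar F(\Lambda_1).
$$
The choice $F=1$ shows that $I(\Lambda_1)$ is almost surely non-empty, and general $F$ identifies the conditional law of $X_1$.

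\section{The result in a deterministic setting}\label{sec:det}

Let $w:\R\to\R$ be a continuous function whose set of zeros is unbounded in both directions. Its \emph{excursion intervals} are the connected components of $\{w\neq0\}$. For $x\in\R$, let $[a,b]$ be the smallest interval that contains $0$ and $x$ and satisfies $w(a)=w(b)=0$, and define
$$
K_xw:=|w|\,1_{[a,b]}\in C .
$$
Thus $K_x$ keeps the excursions of $|w|$ that one meets in going from $0$ to $x$, and erases the others.

\begin{lemma}\label{det}
If $w(0)\neq0$ and the zeros of $w$ form a Lebesgue-null set, then for every measurable $F\ge0$,
$$
\int_\R F(x,K_xw)\,dx=\int_\R \bar F(K_xw)\,dx .
$$
\end{lemma}

\begin{proof}
Let $J=(u,v)$ be an excursion interval of $w$, and let $J_0=(u_0,v_0)$ be the one containing $0$. For all $x\in J$ we have $[a,b]=[u\wedge u_0,v\vee v_0]$, so $K_xw$ is one and the same function $f$.

Moreover, $I(f)=J$. Indeed, if $J=J_0$, then $\{f>0\}=J$ and there is no cut-point. If $J$ lies to the right of $J_0$, then the cut-points of $f$ are the zeros of $w$ in $[v_0,u]$. They are all positive and the largest is $u$, whence $I(f)=\{y>u: f(y)>0\}=J$. The remaining case is symmetric. Consequently,
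$$
\int_J F(x,K_xw)\,dx=\int_J F(x,f)\,dx=|J|\,\bar F(f)=\int_J\bar F(K_xw)\,dx,
$$
and it remains to sum over $J$.
\end{proof}

\section{From a single path to the TSRM}\label{sec:tsrm}

\paragraph{Ray--Knight curves.} Fix $x\in\R$ and $h>0$. The time
$$
T_{x,h}:=\inf\{t\ge0:\Lambda_t(x)>h\}
$$
is almost surely finite, and the Ray--Knight theorem of T\'oth and Werner gives the law of $\Lambda_{T_{x,h}}$ (\cite[Theorem 4.3]{TW}; see also the summary in \cite[\S2.1]{KP}). Its two halves, read from $x$ to the right and from $x$ to the left, are independent Brownian motions started at height $h$. They are reflected at height $0$ on the interval between $x$ and the origin, and absorbed at height $0$ outside this interval.

Let $(B_y,y\in\R)$ be a two-sided Brownian motion with $B_0=0$. Read from $x$, the two halves of $B-B_x+h$ are independent Brownian motions started at $h$, and their absolute values are reflected Brownian motions. The Ray--Knight theorem therefore says that
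\begin{equation}\label{RK}
\Lambda_{T_{x,h}}\quad\text{has the same law as}\quad K_x(B-B_x+h).
\end{equation}
We may replace $h$ by $-h$ on the right, because $-B$ has the law of $B$ and $K_x(-w)=K_xw$.

\paragraph{Translation of the height.} We shall need \eqref{RK} for only one pair $(x,h)$ at a time. We are thus free to use the same $B$ for all pairs, whatever the true joint law of the curves $\Lambda_{T_{x,h}}$.

\begin{propo}\label{one}
For every measurable $F\ge0$,
\begin{equation}\label{eq:one}
\int_0^\infty \E\,F(X_t,\Lambda_t)\,dt=\frac12\int_\R \E\left(\int_\R F\big(x,K_x(B+c)\big)\,dx\right)dc .
\end{equation}
\end{propo}

\begin{proof}
We start with the change of variables $t=T_{x,h}$ of \cite{TW}, also used in \cite{Dumaz,Yu}. The image of $dt$ under $t\mapsto(t,X_t)$ is the measure $d_t\Lambda_t(x)\,dx$, since by \eqref{occ} the two agree on all sets $[0,t]\times A$. For fixed $x$, the Stieltjes measure $d_t\Lambda_t(x)$ is the image of $dh$ under the inverse function $h\mapsto T_{x,h}$. Using this, then \eqref{RK} for $h$ and $-h$, and Tonelli's theorem throughout, we get
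\begin{align*}
\int_0^\infty \E\,F(X_t,\Lambda_t)\,dt
&=\int_\R\int_0^\infty \E\,F(x,\Lambda_{T_{x,h}})\,dh\,dx\\
&=\frac12\int_\R \E\left(\int_\R F\big(x,K_x(B-B_x+h)\big)\,dh\right)dx\\
&=\frac12\int_\R \E\left(\int_\R F\big(x,K_x(B+c)\big)\,dc\right)dx .
\end{align*}
The last step is the substitution $c=h-B_x$ in the inner integral, where $x$ and $B$ are fixed. Exchanging the integrals in $x$ and $c$ gives \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{avg}]
For each $c\neq0$, the path $w=B+c$ does not vanish at the origin, and its set of zeros is almost surely Lebesgue-null and unbounded in both directions. By Lemma \ref{det}, the right-hand side of \eqref{eq:one} is unchanged when $F$ is replaced by $(x,f)\mapsto\bar F(f)$. The same is then true of the left-hand side, which is \eqref{eq:avg}.
\end{proof}

This also completes the proof of Theorem \ref{main}.

\end{document}
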